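\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{SLOPE for Sparse Linear Regression:\\ The Law of the Whole Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Lu showed that, for a Gaussian design with $n$ proportional to $p$, the SLOPE estimator has the same limiting empirical distribution as a proximal denoiser in a Gaussian sequence model. We remove every restriction on the statistic. Under their assumptions the two laws on $\R^p$ are mutually contiguous: an arbitrary event is asymptotically negligible for one exactly when it is negligible for the other. The result extends to general convex penalties and arbitrary design covariance. It follows from a formula for the law of the estimator that is accurate to $O(n^{-1/2})$ in total variation, with constants free of $p$. In the setting of Hu and Lu, the effective noise vector is asymptotically standard Gaussian in total variation if and only if the limiting mean square error vanishes. As applications, we give a necessary and sufficient condition for the proportion of variables selected by SLOPE to converge, prove a failure of convergence that had been observed numerically, and show that the cluster sizes of SLOPE follow a mixture of Borel distributions.
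\end{abstract}

\section{Introduction}
\subsection{Motivation and Problem Setup}
We observe $y=A\beta+w$, with design $A\in\R^{n\times p}$, and estimate $\beta$ by
\begin{equation}\label{eq:est}
\hat\beta\in\argmin_b\ \tfrac12\|y-Ab\|^2+J(b).
\end{equation}
SLOPE \cite{bogdan} is the choice $J(b)=\sum_i\lambda_i|b|_{(i)}$, where $0\le\lambda_1\le\dots\le\lambda_p$ and $|b|_{(1)}\le\dots\le|b|_{(p)}$. The main theorem of Hu and Lu \cite[Thm.~1]{HL} states that, for i.i.d.\ Gaussian $A$ and $n/p\to\delta$,
\begin{equation}\label{eq:HL}
\frac1p\sum_{i=1}^p\psi(\hat\beta_i,\beta_i)\xrightarrow{\ \P\ }\E\,\psi(\eta(Y),B),\qquad Y=B+\sigma_*H,
\end{equation}
for every pseudo-Lipschitz $\psi$. Here $B$ has the limiting empirical law of $\beta$, $H$ is an independent standard Gaussian, and $\eta$ is the scalar limit of the proximal operator of $J$.

The usual reading of \eqref{eq:HL} is that $\hat\beta$ behaves like a proximal operator applied to $\beta$ plus white Gaussian noise. However, \eqref{eq:HL} cannot see a perturbation of $\hat\beta$ of norm $o(\sqrt p)$. Such a perturbation can destroy all zeros and all ties, which are the features that SLOPE is designed to produce. The simulation in \cite[Example~3]{HL} even suggests that the proportion of zeros can remain random in the limit. Two questions arise.
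\begin{enumerate}
\item For which statistics of $\hat\beta$ is the Gaussian sequence model valid?
\item How far from Gaussian is the effective noise, as a vector in $\R^p$?
\end{enumerate}

\subsection{Main Contributions}
\subsubsection{Arbitrary statistics}
Under the assumptions of \cite{HL}, there are $(\sigma_p,\tau_p)\to(\sigma_*,\tau_*)$ such that, for $h\sim\N(0,I_p)$ and \emph{all} Borel sets $E_p\subset\R^p$,
\begin{equation}\label{eq:main}
\P(\hat\beta\in E_p)\to0\quad\Longleftrightarrow\quad\P\big(\Prox_{\tau_p}(\beta+\sigma_ph)\in E_p\big)\to0
\end{equation}
(Theorem~\ref{thm:contig}). Thus every limit in probability and every $O_P$ bound passes between the two models, in both directions. The theorem also covers general convex penalties and correlated Gaussian designs, with no condition number assumption.

\subsubsection{The law in total variation}
Theorem~\ref{thm:law} expresses the law of $\hat\beta$ as a Gaussian model with one explicit weight. The error is $O(n^{-1/2})$, however large $p$ is. Theorem~\ref{thm:tv} uses the weight to answer the second question. For consistent estimators, all $p$ coordinates of the effective noise are jointly Gaussian in total variation. When the error does not vanish this is false, and only contiguity survives.

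\subsubsection{Zeros and ties}
Proposition~\ref{prop:zeros} replaces the sufficient condition (R.1) of \cite{HL} for convergence of the proportion of zeros by a necessary and sufficient one. Corollary~\ref{cor:example} proves the failure of convergence in \cite[Example~3]{HL}. Proposition~\ref{prop:clusters} gives the limiting number of clusters of each size.

\subsection{Related Work}
\subsubsection{Exact asymptotics}
The limit \eqref{eq:HL} was also obtained by approximate message passing \cite{bu}. Finite-sample bounds are known for the mean square error of SLOPE \cite{wang} and for the empirical distribution under symmetric penalties \cite{celentano}. For the LASSO, \cite{miolane,cmw} treat Lipschitz statistics and the sparsity level. For general convex penalties, \cite{bellec} proves asymptotic normality of debiased linear functionals. Extensions to non-Gaussian designs \cite{han,lovig} go in a different direction from ours. None of these results applies to arbitrary events.

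\subsubsection{Densities of estimators}
For a fixed design and random noise, the distribution of the LASSO was derived in \cite{zhou,ewald}. For random designs, \cite{maillard,asgari} evaluate the Kac--Rice formula for smooth empirical risks at the exponential scale. We use the same formula, but evaluate it exactly and for non-smooth penalties. The convex problem \eqref{eq:AO} below is a variant of Gordon's auxiliary problem \cite{thrampoulidis}, whose local strong convexity is also used in \cite{miolane,HL}. Our reference measure is a version of the Hessian measures \cite{colesanti}. The identity \eqref{eq:steiner} is in the spirit of the Steiner formula of \cite{mccoy}, and the variable it controls is a Stein residual of the type studied in \cite{bellec}.

\subsubsection{Patterns of SLOPE}
Because of \cite[Example~3]{HL}, the trade-off curves of \cite{bu2} are stated for a thresholded estimator. Convergence of the pattern for fixed $p$ is proved in \cite{hejny}. With equally spaced weights, the proximal operator of SLOPE describes a one-dimensional sticky gravitating gas. The link of that gas with additive coalescence, whose mass distribution is the Borel law, is due to Giraud \cite{giraud}; see also \cite{vysotsky}.

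\subsection{Notations}
We write $\phi_\theta$ for the density of $\N(0,\theta^2I)$ in any dimension, and $\phi=\phi_1$. Also $(n)_k=n(n-1)\cdots(n-k+1)$ and $\Poi(\mu;j)=e^{-\mu}\mu^j/j!$, which is $0$ for $j<0$. The total variation distance between the laws of two random vectors is $\TV(\cdot,\cdot)$. Two sequences of laws are \emph{mutually contiguous} if the same sequences of events have probability tending to zero under both.

\subsection{Paper Outline}
Sec.~\ref{sec:law} states the finite-sample law. Sec.~\ref{sec:slope} gives the asymptotic characterization and its applications, and Sec.~\ref{sec:tv} treats total variation. Proofs are in Sec.~\ref{sec:proofs}, with two lemmas deferred to the Appendix.

\section{Proximal Problem and Effective Noise}\label{sec:law}
In this section $J:\R^p\to\R$ is any convex function, and the rows of $A$ are i.i.d.\ $\N(0,\Sigma/n)$ with $\Sigma\succ0$. The vectors $\beta$ and $w\ne0$ are deterministic; noise independent of $A$ is covered by conditioning. Put $\omega=\|w\|/\sqrt n$, $\|b\|_\Sigma=\|\Sigma^{1/2}b\|$ and
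\[
\Prox_\tau(z)=\argmin_b\ \tfrac12\|z-b\|_\Sigma^2+\tau J(b).
\]
Define the effective noise level, the residual level and the \emph{effective noise} by
\[
\hat\sigma^2=\omega^2+\frac{\|\hat\beta-\beta\|_\Sigma^2}n,\qquad
\hat\theta=\frac{\|y-A\hat\beta\|}{\sqrt n},\qquad
\hat h=\frac{\Sigma^{1/2}(\hat\beta-\beta)}{\hat\sigma}+\frac{\Sigma^{-1/2}A^\top(y-A\hat\beta)}{\hat\theta}.
\]
For $(h,G)\in\R^p\times\R$, consider the following equations in $(b,\sigma,\theta)$:
\begin{equation}\label{eq:system}
\begin{gathered}
b=\Prox_{\sigma/\theta}(\beta+\sigma\Sigma^{-1/2}h),\qquad
\sigma^2=\omega^2+\frac{\|b-\beta\|_\Sigma^2}n,\\
\theta=\sigma-\frac{\ip h{\Sigma^{1/2}(b-\beta)}}n+\frac{\rho(\sigma)G}{\sqrt n},\qquad\text{where }
\rho(\sigma)=\frac{\omega(\sigma^2-\omega^2)}{\sqrt{\sigma^4+\omega^4}}.
\end{gathered}
\end{equation}
By the optimality condition of \eqref{eq:est}, $(\hat\beta,\hat\sigma,\hat\theta)$ satisfies the first two equations with $h=\hat h$. We define $\hat G$ by the third. If $\hat\beta=\beta$, the third equation holds for every $G$, and we let $\hat G$ be an independent standard Gaussian. If there is no minimizer with $\hat\theta>0$, we set $(\hat h,\hat G)=0$.

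For $K\ge1$, let $\cR_K=\{(\sigma,\theta):0<\sigma\le K\omega,\ \omega/K\le\theta\le K\omega\}$. Let $\cE_K$ be the event that \eqref{eq:est} has a minimizer with $(\hat\sigma,\hat\theta)\in\cR_K$. On this event the minimizer is almost surely unique (Lemma~\ref{lem:exact}).

At a solution of \eqref{eq:system}, let $D$ be the Jacobian of the proximal operator. Its eigenvalues lie in $[0,1]$. Let $k$ be a sum of independent Bernoulli variables whose means are these eigenvalues. For SLOPE, $D$ is a projection, and $k$ is simply the number of distinct nonzero magnitudes in $b$.

\begin{thm}\label{thm:law}
There are $c_0,c,C>0$, depending only on $K$, such that the following holds for all $n\ge4$ and all $p,J,\Sigma,\beta,w$. For $|G|\le c_0\sqrt n$, the system \eqref{eq:system} has at most one solution with $(\sigma,\theta)\in\cR_K$. At this solution put
\begin{equation}\label{eq:L}
L(h,G)=\sqrt{2\pi nS}\ \E_k\Poi(n\theta/\sigma;\,n-k),\qquad S=\frac{2\sigma^4}{\sigma^4+\omega^4},
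\end{equation}
and put $L=0$ if there is no such solution or $|G|>c_0\sqrt n$. Then $L\le C$ and, for $(h,G)\sim\N(0,I_{p+1})$ and all Borel sets $E,E'$,
\begin{gather}
\Big|\P\big((\hat h,\hat G)\in E,\ \cE_K\big)-\E\big[L(h,G)\mathbf 1_E(h,G)\big]\Big|\le\frac C{\sqrt n},\label{eq:lawTV}\\
\P(\hat h\in E',\ \cE_K)\le C\,\P(h\in E')+Ce^{-cn}.\label{eq:dom}
\end{gather}
\end{thm}

In words, the law of $\hat\beta$ is obtained by solving \eqref{eq:system} with Gaussian input and weighting the outcome by $L$.

\section{Asymptotic Characterization of SLOPE}\label{sec:slope}
\subsection{Technical Assumptions}
The following conditions are contained in the assumptions of \cite[Thm.~1]{HL}.
\begin{itemize}
\item[(A.1)] $J$ is the SLOPE penalty, $\Sigma=I$, and $n/p\to\delta\in(0,\infty)$.
\item[(A.2)] The empirical laws of $\beta$ and $\lambda$ converge in the Wasserstein distance $W_2$ to the laws of $B$ and $\Lambda$. If $\delta\le1$, then $\P(\Lambda\neq0)>0$.
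\item[(A.3)] $\omega\to\sigma_w>0$.
\end{itemize}
We use three known facts. A \emph{cluster} is a maximal set of coordinates sharing one nonzero magnitude.
\begin{itemize}
\item[(F.1)] $\Prox_\tau(z)$ keeps the signs of $z$ and the order of its magnitudes. Its sorted magnitudes are the positive part of the non-decreasing least squares fit to $(|z|_{(i)}-\tau\lambda_i)_i$ \cite{bogdan}. Hence, for almost every $z$, the Jacobian is a projection whose rank is the number of clusters.
\item[(F.2)] $\Prox_\tau(z)$ is obtained by applying to each $z_i$ an odd, non-decreasing, 1-Lipschitz function that depends on $z$. If the empirical laws of $z$ and $\tau\lambda$ converge in $W_2$, then $\|\Prox_\tau(z)-\eta(z)\|^2/p\to0$ for a function $\eta$ of the same kind, determined by the two limits \cite[Lemma~1, Prop.~1]{HL}.
\item[(F.3)] There is a unique pair $(\sigma_*,\tau_*)$ such that, with $Y=B+\sigma_*H$ and $\eta$ associated with the laws of $Y$ and $\tau_*\Lambda$, one has $\sigma_*^2=\sigma_w^2+\delta^{-1}\E(\eta(Y)-B)^2$ and $1/\tau_*=1-\delta^{-1}\E\eta'(Y)$ \cite{HL}.
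\end{itemize}
We write $F$ for the distribution function of $|Y|$.

\subsection{Asymptotic Law of the Estimator}
In the general setting of Sec.~\ref{sec:law}, let $n\to\infty$ and put $z=\beta+\sigma_p\Sigma^{-1/2}h$. Call a sequence of positive pairs $(\sigma_p,\tau_p)$ \emph{admissible} if $\sigma_p/\omega$ and $\tau_p$ are bounded and
\begin{equation}\label{eq:adm}
\sigma_p^2=\omega^2+\frac{\E\|\Prox_{\tau_p}(z)-\beta\|_\Sigma^2}n+O\Big(\frac{\omega^2}{\sqrt n}\Big),\qquad
\frac1{\tau_p}=1-\frac{\E\operatorname{div}\Prox_{\tau_p}(z)}n+O\Big(\frac1{\sqrt n}\Big).
\end{equation}
These are the equations of (F.3) before the limit is taken.

\begin{thm}\label{thm:contig}
(a) Let $J$ be convex, $\Sigma\succ0$ and $p=O(n)$, and let $(\sigma_p,\tau_p)$ be admissible. Then \eqref{eq:est} has a unique minimizer with probability tending to one, and the law of
\[
\hat z=\hat\beta+\tau_p\Sigma^{-1}A^\top(y-A\hat\beta)
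\]
is mutually contiguous with $\N(\beta,\sigma_p^2\Sigma^{-1})$. Since $\hat\beta=\Prox_{\tau_p}(\hat z)$, the laws of $\hat\beta$ and $\Prox_{\tau_p}(z)$ are mutually contiguous.

(b) Under (A.1)--(A.3), admissible sequences exist, and each converges to $(\sigma_*,\tau_*)$. In particular, \eqref{eq:main} holds.
\end{thm}

By (F.2), the limit \eqref{eq:HL} holds with $\Prox_{\tau_p}(z)$ in place of $\hat\beta$. So Theorem~\ref{thm:contig} contains \eqref{eq:HL}, which our proof does not use.

\subsection{Asymptotic Performance of Variable Selection}
Let $R_0$ be the proportion of zero coordinates of $\hat\beta$. Fix an admissible sequence and define, for $0\le j\le p$,
\[
T_j(z)=\sum_{i\le j}\big(|z|_{(i)}-\tau_p\lambda_i\big),\qquad
M_p(j)=\frac{\E T_j(z)-\min_l\E T_l(z)}{\sqrt p}.
\]

\begin{prop}\label{prop:zeros}
Assume (A.1)--(A.3).
\begin{itemize}
\item[(a)] $M_p(pR_0)=O_P(1)$.
\item[(b)] If $j_p/p\to q$ and $M_p(j_p)=O(1)$, then $\liminf\P(|R_0-q|<\eps)>0$ for every $\eps>0$.
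\item[(c)] $R_0\to q$ in probability if and only if $\min_{|j/p-q|\ge\eps}M_p(j)\to\infty$ for every $\eps>0$.
\end{itemize}
\end{prop}

The function $t\mapsto\E T_{\lfloor pt\rfloor}/p$ converges uniformly to $\int_0^t(F^{-1}-\tau_*F_\Lambda^{-1})$, where $F_\Lambda^{-1}$ is the quantile function of $\Lambda$. Condition (R.1) of \cite{HL} says that this limit has a unique minimizer. It is the special case of (c) in which the minima grow like $\sqrt p$. The next result treats \cite[Example~3]{HL}, with an arbitrary prior.

\begin{cor}\label{cor:example}
Let $(\sigma_*,\tau_*)$ be the solution in (F.3) for $\Lambda=1$, and let $0\le\vartheta<1$. Let the $\beta_i$ be i.i.d.\ copies of $B$. Let $\lambda$ be an independent sorted i.i.d.\ sample from the law of $\min\{1,\max\{\vartheta,|Y|/\tau_*\}\}$. Assume (A.1), and that $n/p-\delta$ and $\omega-\sigma_w$ are $O(p^{-1/2})$. Then every subsequential limit law of $R_0$ has support exactly $[F(\vartheta\tau_*),F(\tau_*)]$.
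\end{cor}

\subsection{Asymptotic Cluster Sizes}
Let $N_j$ be the number of clusters of $\hat\beta$ with exactly $j$ coordinates. For $\mu\in[0,1]$, the Borel distribution on $\{1,2,\dots\}$ is $\pi_j(\mu)=e^{-\mu j}(\mu j)^{j-1}/j!$. Cluster sizes depend on the spacings of $\lambda$, so we specify the sequence.

\begin{prop}\label{prop:clusters}
Assume (A.1)--(A.3). Let $\lambda_i=F_\Lambda^{-1}(i/(p+1))$, with $F_\Lambda^{-1}$ piecewise continuously differentiable on $(0,1)$. Then for each $j\geq1$,
\[
\frac{N_j}p\xrightarrow{\ \P\ }\E\Big[\eta'(Y)\,\pi_j\big(1-\eta'(Y)\big)\Big].
\]
\end{prop}

This covers the BHq weights, equally spaced weights, and weights with finitely many levels.

\section{Fundamental Limit of the Gaussian Approximation}\label{sec:tv}
We now ask when contiguity can be strengthened to convergence in total variation. Parts (a) and (b) below hold in the setting of Sec.~\ref{sec:law}, with no relation between $p$ and $n$.

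\begin{thm}\label{thm:tv}
Let $(h,G)\sim\N(0,I_{p+1})$.
\begin{itemize}
\item[(a)] For an absolute constant $C$ and all $\eps\in[0,1]$,
\[
\TV(\hat h,h)\le C(\eps+n^{-1/2})+\P(\cE_{1+\eps}^c).
\]
\item[(b)] Let $n\to\infty$ and suppose $\liminf\P(\cE_K)>0$ for some $K$. Then the laws of $\hat h$ and $h$ are mutually contiguous. If moreover $\TV(\hat h,h)\to0$, then $\hat\sigma/\omega\to1$ in probability.
\item[(c)] Under (A.1)--(A.3), $\TV(\hat h,h)\to0$ if and only if $\sigma_*=\sigma_w$. Furthermore,
\[
\TV\big((\hat h,\hat G),(h,G)\big)\to\TV\Big(H,\ \sqrt{\tfrac{\sigma_*^4+\sigma_w^4}{2\tau_*\sigma_*^4}}\;H\Big).
\]
\end{itemize}
\end{thm}

Part (a) gives $\TV(\hat h,h)\to0$ whenever $\|\hat\beta-\beta\|_\Sigma$ and $\|A(\hat\beta-\beta)\|$ are $o_P(\|w\|)$. This is the situation in the sparse regime with $p\gg n$ studied in \cite{su,blt}.

\section{Proof of Main Results}\label{sec:proofs}
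\subsection{Exact Law and Stability}
Replace $A$ by $A\Sigma^{-1/2}$, and put $v=\Sigma^{1/2}(b-\beta)/\omega$ and $f(v)=J(b)/\omega^2$. In Secs.~V-A to V-D we may thus assume $\Sigma=I$ and $\omega=1$. The error $\hat v$ minimizes $C_A(v)=\frac12\|w-Av\|^2+f(v)$, and $\hat s=A^\top(w-A\hat v)\in\partial f(\hat v)$. Let $\prox_\tau$ be the proximal map of $\tau f$. For $s\in\partial f(v)$ and $\theta>0$ define
\begin{gather*}
a=\frac{\|v\|^2}n,\quad\sigma=\sigma(v)=\sqrt{1+a},\quad\gamma=\frac\theta\sigma,\quad u=\frac v\sigma,\quad\xi=\frac s\theta,\quad h=u+\xi,\\
m=\theta+\frac{\ip v\xi}n,\qquad\Delta=m-\frac1\sigma=\theta-\sigma+\frac{\ip hv}n.
\end{gather*}
If $v\ne0$, put $G=\sqrt n\Delta/\rho(\sigma)$, $x=(1-m^2)/a$ and $\bar x=\sigma^2x$. Then
\begin{equation}\label{eq:xbar}
\bar x-1=(1-m^2\sigma^2)/a=-\sigma\Delta(1+m\sigma)/a.
\end{equation}

The graph of $\partial f$ is parametrized by $z_1=v+s\in\R^p$, with $v=\prox_1(z_1)$. For almost every $z_1$ the Jacobian $D_1$ of $\prox_1$ exists and is symmetric, with eigenvalues $d_i\in[0,1]$. Choose its orthonormal eigenvectors $e_i$ measurably. We attach to each point a \emph{mark} $I\subset\{1,\dots,p\}$, put $k=|I|$, and define
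\[
\nu(dz_1,I)=\prod_{i\in I}d_i\prod_{i\notin I}(1-d_i)\,dz_1.
\]
For $\tau>0$, the map $z_1\mapsto v+\tau s$ is a bi-Lipschitz bijection with Jacobian determinant $\prod_i(d_i+\tau(1-d_i))$. At the image point, the Jacobian $D$ of $\prox_\tau$ has eigenvectors $e_i$ and eigenvalues $d_i/(d_i+\tau(1-d_i))$. Hence
\begin{equation}\label{eq:Q}
dQ_{\sigma_0,\theta}=\tau^{-k}\phi_\theta(s+v/\tau)\,d\nu,\qquad\tau=\sigma_0/\theta,
\end{equation}
is a probability measure. Under it, $g=v/\sigma_0+s/\theta$ is standard Gaussian and $v=\prox_\tau(\sigma_0g)$. Given $g$, the events $\{i\in I\}$ are independent, and their probabilities are the eigenvalues of $D$. We write $\E_I$ for this conditional expectation.

Let $t$ and $q$ be the projections of $v/\|v\|$ and $\xi/\sqrt n$ onto the span of $\{e_i:i\in I\}$. With $x'=nx/(n-1)$, put
\begin{equation}\label{eq:Gamma}
\Gamma=\Big(1-\frac kn\Big)\big(1-(1-x')\|t\|^2\big)+\|q\|^2-(1-x')\big(\|t\|^2\|q\|^2-\ip tq^2\big).
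\end{equation}
For $k\le n$ and $x>0$ we have $(1-k/n)\min(1,x)\le\Gamma\le C(1+x)(1+\|q\|^2)$. Let $\zeta(r)=(r-1-\log r)/2$.

\begin{lem}\label{lem:exact}
Let $n\ge4$. Almost surely, a minimizer with $\hat\theta>0$ is the only minimizer. On $\{\hat v=0\}$ we have $\hat\theta=1$, and the law of $\hat s$ is $\N(0,I_p)$ restricted to $\partial f(0)$. On $\{\hat v\ne0,\hat\theta>0\}$, the law of $(\hat v,\hat s,\hat\theta)$ is obtained by forgetting the mark in a measure $P$ carried by $\{x>0\}$. For every $\sigma_0>0$,
\begin{equation}\label{eq:exact}
dP=\frac{c_n\,n\,\Gamma}{a\,\theta\,x^{3/2}}\Poi\Big(\frac{n\theta}{\sigma_0};n-k\Big)
\exp\Big\{n\Big[\zeta\Big(\frac{\sigma^2}{\sigma_0^2}\Big)-\zeta(\bar x)-\frac12\Big(m-\frac1{\sigma_0}\Big)^2\Big]\Big\}\,dQ_{\sigma_0,\theta}\,d\theta,
\end{equation}
where $c_n=\sqrt2+O(1/n)$ depends only on $n$.
\end{lem}

Say that $(v,\theta)$ \emph{solves} $(h,\Delta)$ if $\theta=\sigma+\Delta-\ip hv/n>0$ and $\theta(h-v/\sigma)\in\partial f(v)$. Equivalently, $v$ minimizes the convex function
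\begin{equation}\label{eq:AO}
\frac n2\Big(\sigma(v)+\Delta-\frac{\ip hv}n\Big)_+^2+f(v),
\end{equation}
and the bracket equals $\theta>0$. The system \eqref{eq:system} is the case $\Delta=\rho(\sigma)G/\sqrt n$.

\begin{lem}\label{lem:stab}
Each $(h,\Delta)$ has at most one solution. There are $c,C>0$, depending only on $K$, such that solutions in $\cR_K$ of $(h,\Delta)$ and $(h',\Delta')$ satisfy
\begin{equation}\label{eq:stab}
|\theta-\theta'|+\frac{\|v-v'\|}{\sqrt n}\le C\Big(|\Delta-\Delta'|+\frac{\|h-h'\|}{\sqrt n}\Big).
\end{equation}
If $(h,\Delta)$ has a solution in $\cR_K$ and $|\Delta-\Delta'|+\|h-h'\|/\sqrt n\le c$, then $(h',\Delta')$ has a solution in $\cR_{K+1}$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:law}}
We work on $\cR_K$, with constants depending only on $K$. Since $\gamma$ is bounded above and below, for all integers $j$,
\begin{equation}\label{eq:poi}
(\sqrt n+|j-n\gamma|)\Poi(n\gamma;j)\le C,\qquad|\Poi(n\gamma;j+1)-\Poi(n\gamma;j)|\le C/n.
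\end{equation}
So $L\le C$, and we may assume that $n$ is large. Two solutions of \eqref{eq:system} with the same $(h,G)$ have $|\Delta-\Delta'|\le Cc_0|\sigma-\sigma'|$. For small $c_0$ they coincide, by \eqref{eq:stab}.

The solution has $v=0$ exactly when $h\in\partial f(0)$. There $\sigma=\theta=1$ and $D=0$ almost everywhere, so $L=1+O(1/n)$. This agrees with Lemma~\ref{lem:exact}. From now on $v\ne0$.

\subsubsection{Change of variables}
Fix a point at which $D_1$ exists. Use the coordinates $(g,\theta)$ of \eqref{eq:Q}, with $\sigma_0$ frozen at the value of $\sigma$ at this point. With $\eps=\rho'(\sigma)G/\sqrt n$, the differentials at the point are
\begin{gather*}
dv=\sigma D(dg+\xi\,d\log\theta),\qquad d\sigma=\ip u{dv}/n,\qquad dh=dg-u\,d\log\sigma,\\
\rho(\sigma)\,dG/\sqrt n=d\theta+\ip{\xi-\eps u}{dv}/n+\ip v{dh}/n.
\end{gather*}
The last expression with $\eps=0$ is $d\Delta$. Put $(\alpha_1,\alpha_2,\alpha_3)=(u^\top Du,\,u^\top D\xi,\,\xi^\top D\xi)/n$. A row operation removes the term $\ip v{dh}$, and a Schur complement gives
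\[
\det\begin{pmatrix}I_p-uu^\top D/n&-\alpha_2u\\(\xi-\eps u)^\top D/n&\gamma+\alpha_3-\eps\alpha_2\end{pmatrix}=W-\eps\alpha_2,\qquad
W=(1-\alpha_1)(\gamma+\alpha_3)+\alpha_2^2.
\]
Therefore
\begin{equation}\label{eq:jac}
\det\frac{\partial(h,\Delta)}{\partial(g,\theta)}=\frac W\gamma,\qquad
\det\frac{\partial(h,G)}{\partial(g,\theta)}=\frac{\sqrt n\,(W-\eps\alpha_2)}{\gamma\,\rho(\sigma)}.
\end{equation}
Since $\alpha_1\le\|u\|^2/n=1-\sigma^{-2}$, we have $W\ge c(1+\alpha_3)$ and $|\alpha_2|\le\sqrt{\alpha_3}\le CW$.

\subsubsection{The region $|G|\le c_0\sqrt n$}
Here $(z_1,\theta)\mapsto(h,G)$ is injective and locally Lipschitz. In particular, $L$ is defined almost everywhere. By the area formula, \eqref{eq:exact} and \eqref{eq:jac}, the density of $(\hat h,\hat G)$ is
\begin{equation}\label{eq:dens}
\phi(h)\,\frac{c_n\sigma^2}{\sqrt{\sigma^4+1}}\ \bar x^{-3/2}e^{-n\zeta(\bar x)-n\Delta^2/2}\ \frac{\E_I[\Gamma\sqrt n\Poi(n\gamma;n-k)]}{W-\eps\alpha_2}.
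\end{equation}
By \eqref{eq:xbar}, $\bar x-1=-2\sigma G/\sqrt{n(\sigma^4+1)}+O(G^2/n)$. Since $2\sigma^2+a^2=\sigma^4+1$, it follows that
\[
n\zeta(\bar x)+n\Delta^2/2=G^2/2+O(|G|^3/\sqrt n).
\]

Let $\Gamma_0$ be \eqref{eq:Gamma} with $1-k/n$ replaced by $\gamma$ and $1-x'$ replaced by $1-\sigma^{-2}$. By \eqref{eq:poi} and $\E_I\|q\|^2=\alpha_3$, using $\Gamma_0$ in place of $\Gamma$ changes the last numerator in \eqref{eq:dens} by $O(W(1+|G|)/\sqrt n)$. By Lagrange's identity, $\Gamma_0$ is a multilinear polynomial of degree two in the independent indicators $\mathbf 1_{i\in I}$. Thus
\[
\E_I\Gamma_0=\gamma(1-\alpha_1)+\alpha_3-(\alpha_1\alpha_3-\alpha_2^2)=W,
\]
and the expected absolute values of its terms sum to at most $CW$. Conditioning on two indicators changes $k$ by at most two. So \eqref{eq:poi} gives
\[
\E_I[\Gamma_0\sqrt n\Poi(n\gamma;n-k)]=W\big(\sqrt n\,\E_I\Poi(n\gamma;n-k)+O(n^{-1/2})\big).
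\]
For small $c_0$, we conclude that \eqref{eq:dens} differs from $\phi(h)\phi(G)L$ by at most $Cn^{-1/2}\phi(h)e^{-G^2/8}$.

\subsubsection{The region $|G|>c_0\sqrt n$}
Both \eqref{eq:lawTV} and \eqref{eq:dom} follow once we show that this region has probability at most $Ce^{-cn}$. In it $|\Delta|\ge ca$. If $m\ge0$, then $|\bar x-1|\ge c$ by \eqref{eq:xbar}. If $m<0$, then $|\Delta|\ge1/K$. The map to $(h,\Delta)$ is injective by Lemma~\ref{lem:stab}, so the density in these coordinates is at most
\[
C\phi(h)\sqrt n\,a^{-1}(1+\bar x)\bar x^{-3/2}e^{-n\zeta(\bar x)-n\Delta^2/2}\le Ce^{-cn}\phi(h)\,a^{-1}e^{-\bar x}.
\]
It suffices to prove, for fixed $h$ and $r\ge1$, that $\int_{0<\bar x\le r}a^{-1}d\Delta\le Cr^2$.

On this set $|\Delta|\le2$, so the part with $a\ge c/r^2$ contributes at most $Cr^2$. Also $1-|m|\le ra$ and $1-1/\sigma\le a$. Hence $\Delta$ is within $2ra$ of $0$ or of $-2$, according to the sign of $m$. Take two points with the same sign of $m$ and $a'\le a<c/r^2$. For small $c$, \eqref{eq:stab} gives $\sqrt a-\sqrt{a'}\le Cra\le\sqrt a/2$. So $a$ varies by a factor of at most four among such points, and they contribute at most $Cr$. \hfill$\blacksquare$

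\subsection{Limit of the Weight and Proof of Theorem~\ref{thm:tv}}
Write $(\sigma(h),\theta(h))$ for the values at the solution of $(h,0)$.

\begin{lem}\label{lem:limit}
Let $n\to\infty$. Suppose that, for $h\sim\N(0,I_p)$, the probability that $(h,0)$ has a solution in $\cR_K$ is bounded away from zero. Then $\P(\cE_{K+1})\to1$, and the laws of $(\hat h,\hat G)$ and $(h,G)$ are mutually contiguous. Both $(\sigma(h),\theta(h))$ and $(\hat\sigma,\hat\theta)$ are within $O_P(n^{-1/2})$ of one deterministic sequence.
\end{lem}

\begin{IEEEproof}
Let $\cH$ and $\cH'$ be the neighborhoods of radius $n^{1/4}$ and $2n^{1/4}$ of the set of $h$ in the hypothesis. By Gaussian isoperimetry, $\P(h\in\cH)\to1$. We restrict to $h\in\cH'$ and $|G|\le n^{1/4}$. By Lemma~\ref{lem:stab}, $(h,\Delta)$ has a solution in $\cR_{K+1}$ for $|\Delta|\le n^{-1/4}$. Since $0\le\rho\le1$, the intermediate value theorem in $\Delta$ gives a solution of \eqref{eq:system}. By \eqref{eq:stab} and Gaussian concentration, its $(\sigma,\theta)$ and $(\sigma(h),\theta(h))$ are within $O_P(n^{-1/2})$ of the same constants. Pass to a subsequence along which these constants converge. We keep the letters $\sigma,a,\gamma,\rho,S$ for the limits.

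For fixed $G$, the map $h\mapsto u$ is $C$-Lipschitz by \eqref{eq:stab}. Almost everywhere,
\[
du=D(dh+u\,d\log\sigma+\xi\,d\log\theta)-u\,d\log\sigma,
\]
so $\nabla u-D$ has bounded norm and rank at most two. Fix $t\in\R$ and put $\eps=t/\sqrt n$. Then
\[
\det(I_p+\eps\nabla u)=(1+O(\eps))\det(I_p+\eps D)=(1+O(\eps))\,\E_I(1+\eps)^k.
\]
The map $h\mapsto h+\eps u$ is injective on $\cH'$. Its image contains $\cH$, by the contraction principle and $\|\eps u\|\le|t|$. Changing variables gives, for uniformly bounded $\psi_n$,
\begin{equation}\label{eq:steiner}
\E\Big[(1+\eps)^ke^{-\eps\ip hu-\eps^2\|u\|^2/2}\,\psi_n(h+\eps u,G)\Big]=\E\,\psi_n(h,G)+o(1).
\end{equation}

Let $Z=(k-\ip hu)/\sqrt n$. We have $\ip hu/n=1-\gamma+\Delta/\sigma$ and $\|u\|^2/n=1-\sigma^{-2}$. Their sum $V_n$ is bounded and tends in probability to $V=2-\gamma-\sigma^{-2}$. The weight in \eqref{eq:steiner} equals $\exp\{(t+o(1))Z-t^2V_n/2+o(1)\}$. Taking $\psi_n$ to depend only on $G$ shows that all exponential moments of $Z$ are bounded, and that $(Z,G)$ converges in law to $\N(0,V)\otimes\N(0,1)$.

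Now $n-k-n\gamma=-\sqrt n(Z+\rho G/\sigma)$. By Stirling's formula, the weight \eqref{eq:L} for $K+1$, before averaging over $k$, converges in law to
\begin{equation}\label{eq:Linf}
L_\infty=\sqrt{S/\gamma}\,\exp\Big\{-\frac{(Z+\rho G/\sigma)^2}{2\gamma}\Big\}.
\end{equation}
Direct calculation gives $\gamma+V+\rho^2/\sigma^2=S$, so $\E L_\infty=1$. The weights are bounded, so \eqref{eq:lawTV} gives $\P(\cE_{K+1})\to1$. Boundedness gives one direction of contiguity, and $L_\infty>0$ gives the other. Contiguity transfers the $O_P(n^{-1/2})$ bound to $(\hat\sigma,\hat\theta)$.
\end{IEEEproof}

We check the hypothesis of Lemma~\ref{lem:limit} as follows. For deterministic $(\sigma_0,\theta_0)$ in a compact subset of $(0,\infty)^2$, let $v_0=\prox_{\sigma_0/\theta_0}(\sigma_0h)$ and
\begin{equation}\label{eq:res}
\mathsf r=\big|\sigma_0^2-1-\|v_0\|^2/n\big|+\big|\theta_0-\sigma_0+\ip h{v_0}/n\big|.
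\end{equation}
Then $(v_0,\theta_0)$ solves $(h',\Delta')$, where $h'=h+(1/\sigma(v_0)-1/\sigma_0)v_0$ and, if $\mathsf r\le1$, $\|h'-h\|/\sqrt n+|\Delta'|\le C\mathsf r$. So if $\mathsf r=o_P(1)$, Lemma~\ref{lem:stab} shows that the hypothesis holds and that, with probability tending to one,
\begin{equation}\label{eq:near}
|\sigma(h)-\sigma_0|+|\theta(h)-\theta_0|\le C\mathsf r.
\end{equation}
Under (A.1)--(A.3), the empirical law of $(\beta,h)$ converges in $W_2$, in probability, to the law of $(B,H)$. By (F.2), (F.3) and Stein's lemma, $\mathsf r=o_P(1)$ for $(\sigma_0,\theta_0)=(\sigma_*,\sigma_*/\tau_*)/\omega$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tv}]
(a) Use Theorem~\ref{thm:law} with $K=2$. Where the solution lies in $\cR_{1+\eps}$, Stirling's formula gives $L\le\sqrt{S/\gamma}\,(1+C/n)\le1+C\eps+C/n$. Hence, for every $E$,
\[
\P(\hat h\in E,\ \cE_{1+\eps})\le\P(h\in E)+C(\eps+n^{-1/2}).
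\]

(b) By Theorem~\ref{thm:law}, the system \eqref{eq:system} has a solution in $\cR_K$ with probability bounded away from zero. By Lemma~\ref{lem:stab}, Lemma~\ref{lem:limit} applies with $K+1$, which proves contiguity.

Suppose that $a>0$ along one of the subsequences in the proof of that lemma. Let $\Phi(h)$ be the minimum of \eqref{eq:AO} for $\Delta=0$. Evaluating the objective for $h'$ at the solution $(v,\theta)$ for $h$ gives
\[
\Phi(h')\le\Phi(h)-\theta\ip v{h'-h}+C\|h'-h\|^2,\qquad h,h'\in\cH'.
\]
Let $U(h)$ be $\Phi(h)/\sqrt n$ minus its median on $\cH'$. By this inequality and isoperimetry, $U$ is tight. Using the inequality in both directions, together with \eqref{eq:stab}, we get $U(h+\eps u)=U(h)-t\gamma a+o_P(1)$. Along a further subsequence, \eqref{eq:steiner} gives for the limiting variables
\[
\E\,e^{tZ+i\kappa U+i\kappa'G}=e^{t^2V/2+i\kappa t\gamma a-\kappa'^2/2}\,\E e^{i\kappa U}.
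\]
This forces $V>0$, and the identity extends analytically to complex $t$. It follows that $U-\gamma aZ/V$ is independent of $(Z,G)$. Weighting by \eqref{eq:Linf} preserves the law of this variable and its independence from $Z$. It changes the law of $Z$ to $\N(0,V-V^2/S)$. So the limit laws of $U(\hat h)$ and $U(h)$ have different characteristic functions, and $\TV(\hat h,h)\not\to0$.

(c) Lemma~\ref{lem:limit} applies, with limits $\sigma=\sigma_*/\sigma_w$ and $\gamma=1/\tau_*$. For SLOPE, $k$ is a function of $(h,G)$, so the joint distance tends to $\frac12\E|L_\infty-1|$. The weight $L_\infty$ depends only on the Gaussian variable $Z+\rho G/\sigma$, and multiplies its variance by $\gamma/S$. This is the stated limit. If $\sigma_*=\sigma_w$, then $\eta(Y)=B$, so $\E\eta'(Y)=0$ by Stein's lemma. Then $\tau_*=1$ and the limit is zero. The converse is part (b).
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:contig}}
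(a) Put $\sigma_0=\sigma_p$, $\theta_0=\sigma_p/\tau_p$, $Q=Q_{\sigma_0,\theta_0}$ and $g=v/\sigma_0+s/\theta_0$. Since $\hat z-\beta=\hat v+\tau_p\hat s$, it suffices to compare the law of $(\hat v,\hat s)$ with $Q$. Let $\cT_M$ be the set of marked points at which each of
\[
a+1-\sigma_0^2,\qquad\frac{\ip vs}n-\theta_0\Big(\frac1{\sigma_0}-\theta_0\Big),\qquad\frac kn-1+\frac{\theta_0}{\sigma_0},\qquad\frac{\|g\|^2-p}n
\]
is at most $M/\sqrt n$ in absolute value.

\subsubsection{Tightness}
Under $Q$, the norms $\|g\|,\|v\|,\|s\|$ are $O(1)$-Lipschitz functions of $g$ with means $O(\sqrt n)$. So their squares, and hence $\ip gv$, are within $O_P(\sqrt n)$ of their means. Since $Q_{\sigma_0/(1+\eps),\theta_0}$ has mass one,
\[
\E_Q\Big[(1+\eps)^k\exp\big\{-\eps\ip gv/\sigma_0-\eps^2\|v\|^2/(2\sigma_0^2)\big\}\Big]=1.
\]
Markov's inequality with $\eps=\pm n^{-1/2}$ gives $k=\ip gv/\sigma_0+O_P(\sqrt n)$. By \eqref{eq:adm} and Stein's lemma, the four quantities are $O_P(n^{-1/2})$ under $Q$, and so is the residual \eqref{eq:res}.

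Lemma~\ref{lem:limit} and \eqref{eq:near} now show that the minimizer exists and is unique with probability tending to one. They also give
\[
(\hat\sigma,\hat\theta)=(\sigma_0,\theta_0)+O_P(n^{-1/2}),\qquad\hat G=O_P(1),\qquad\|\hat h\|^2=p+O_P(\sqrt n).
\]
By \eqref{eq:poi}, marks with $|n-k-n\gamma|>M\sqrt n$ contribute at most $C/M$ to the integral of \eqref{eq:dens}. Since $\ip vs/n=\theta(1/\sigma+\Delta-\theta)$, the four quantities are $O_P(n^{-1/2})$ in the regression model too.

\subsubsection{Comparison on $\cT_M$}
Fix $M$, and then any sufficiently large $M'$. For a point of $\cT_M$ with $v\ne0$, let
\[
\Theta=\{\theta:\ \sqrt n|\theta-\theta_0|\le M',\ |G|\le M'\}.
\]
Below, $\asymp$ denotes bounds in both directions with constants independent of $n$. For $\theta\in\Theta$ write $\theta_0/\theta=1+\eps$ and $\xi_0=s/\theta_0$. By \eqref{eq:Q},
\[
\frac{dQ_{\sigma_0,\theta}}{dQ}=(1+\eps)^{p-k}e^{-\eps\ip g{\xi_0}-\eps^2\|\xi_0\|^2/2}\asymp1,
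\]
because $p-k-\ip g{\xi_0}=(p-\|g\|^2)+(\ip gv/\sigma_0-k)=O(\sqrt n)$. In \eqref{eq:exact}, the factors $\Gamma$, $x$, $\sqrt n\Poi$ and the exponential are all $\asymp1$. Hence $dP\asymp(\sqrt n/a)\,dQ\,d\theta$ for $\theta\in\Theta$.

We claim that $\Theta$ has length $\asymp a/\sqrt n$. Note that $\Delta=\theta+\ip vs/(n\theta)-1/\sigma$ is $O(M/\sqrt n)$ at $\theta_0$, that $|\ip vs|/n\le C\sqrt a$, and that $\rho(\sigma)\asymp a$. Choose $a_0>0$ so that $\partial\Delta/\partial\theta\in[1/2,2]$ near $\theta_0$ when $a<a_0$. In that case $\Delta$ vanishes within $O(M/\sqrt n)$ of $\theta_0$, and the claim follows. If $a\ge a_0$, then $\Theta$ contains $\{|\theta-\theta_0|\le n^{-1/2}\}$, and the claim follows again. So, uniformly over sets $E\subset\cT_M\cap\{v\ne0\}$,
\[
P(E,\ \theta\in\Theta)\asymp Q(E).
\]

On $\{v=0\}$ we have $k=0$ almost everywhere. If $\cT_M$ contains such a point, then $\theta_0=1+O(n^{-1/2})$. By Lemma~\ref{lem:exact}, the density ratio there is $\phi(s)/\phi_{\theta_0}(s)=\theta_0^pe^{-(\theta_0^2-1)\|g\|^2/2}\asymp1$.

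By tightness, the discarded sets have arbitrarily small probability under both laws when $M$ and $M'$ are large. This proves mutual contiguity.

(b) We saw after \eqref{eq:near} that Lemma~\ref{lem:limit} applies, and that $(\sigma(h),\theta(h))$ tends in probability to $(\sigma_*,\sigma_*/\tau_*)/\sigma_w$. Take for $(\sigma_0,\theta_0)$ the deterministic sequence of that lemma. Let $(v,s,\sigma,\theta)$ belong to the solution of $(h,0)$. Since $v=\prox_\tau(v+\tau s)$ for every $\tau$,
\[
\|v_0-v\|\le|\sigma_0-\sigma|\,\|h\|+|\sigma_0/\theta_0-\sigma/\theta|\,\|s\|=O_P(1).
\]
So the residual \eqref{eq:res} is $O_P(n^{-1/2})$. By concentration, $\|v_0\|^2/n$ and $\ip h{v_0}/n$ are within $O_P(n^{-1/2})$ of their means, and \eqref{eq:adm} follows. Finally, \eqref{eq:near} applies to every admissible sequence and identifies its limit. \hfill$\blacksquare$

\subsection{Variable Selection}
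We return to the original variables, with $z=\beta+\sigma_ph$.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:zeros}]
By Theorem~\ref{thm:contig} we may replace $\hat\beta$ by $\Prox_{\tau_p}(z)$. The fit in (F.1) consists of the slopes of the greatest convex minorant of $j\mapsto T_j(z)$. So $pR_0$ is the largest minimizer of $T_j(z)$. Sorting is 1-Lipschitz, so $T_j-T_l$ is a $\sqrt{|j-l|}$-Lipschitz function of $z$. Gaussian concentration and Dudley's entropy bound give
\begin{equation}\label{eq:dudley}
\E\max_j|T_j-\E T_j|\le C\sqrt p.
\end{equation}
This proves (a).

For (b), note that $|Y|$ has a positive continuous density. So there is an odd, smooth, compactly supported $\varphi$ such that $\Psi(t)=\int_q^t\varphi(F^{-1}(r))\,dr\ge1$ for all $t\in[0,1]$ with $|t-q|\ge\eps$. Put $z'_i=z_i+\kappa\varphi(z_i)$, where $\kappa=M/\sqrt p$. For large $p$ this map preserves the order of the magnitudes. Hence, uniformly in $j$,
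\[
T_j(z')-T_{j_p}(z')=T_j(z)-T_{j_p}(z)+M\sqrt p\,\big(\Psi(j/p)+o_P(1)\big).
\]
By \eqref{eq:dudley} and the hypothesis, $T_{j_p}(z)-\min_jT_j(z)=O_P(\sqrt p)$. For a large fixed $M$, the event $|R_0-q|<\eps$ therefore has probability at least $1/2$ when the input is $z'$. By Stein's lemma, the relative entropy of the law of $z'$ with respect to that of $z$ is
\[
\sum_i\E\Big[\kappa\varphi'(z_i)-\log\big(1+\kappa\varphi'(z_i)\big)+\frac{\kappa^2\varphi(z_i)^2}{2\sigma_p^2}\Big]\le CM^2.
\]
By data processing, the event has probability at least $\frac14e^{-2CM^2}$ when the input is $z$. This proves (b). Part (c) follows from (a), and from (b) applied along subsequences.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:example}]
Take $(\sigma_p,\tau_p)=(\sigma_*,\tau_*)$ and put $\lambda_i'=\min\{1,\max\{\vartheta,|z|_{(i)}/\tau_*\}\}$. Both $\lambda$ and $\lambda'$ are sorted i.i.d.\ samples from one law with a Lipschitz quantile function. Uniform order statistics have variance at most $1/p$, so $\E\|\lambda-\lambda'\|^2=O(1)$.

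By (F.1), the proximal operator with weights $\lambda'$ maps $z$ to its soft thresholding at level $\tau_*$. Changing the weights to $\lambda$ moves the output by at most $\tau_*\|\lambda-\lambda'\|$. For soft thresholding, the expectations in \eqref{eq:adm} are sums of bounded functions of the $\beta_i$. Writing the divergence as an inner product by Stein's lemma, we see that \eqref{eq:adm} holds conditionally on $(\beta,\lambda)$, with errors $O_P(p^{-1/2})$.

Let $F(\vartheta\tau_*)<q<F(\tau_*)$. With weights $\lambda'$, the increments of $T_j$ are negative for $|z|_{(j)}<\vartheta\tau_*$, positive for $|z|_{(j)}>\tau_*$, and zero in between. So $\lfloor pq\rfloor$ is a minimizer, except with exponentially small probability. Changing the weights moves each $T_j$ by at most $\tau_*\sqrt p\,\|\lambda-\lambda'\|$. Hence $M_p(\lfloor pq\rfloor)=O_P(1)$.

Choose sets of $(\beta,\lambda)$ of probability at least $1/2$ on which these $O_P$ bounds hold with fixed constants and the convergence in (A.2) is uniform. Proposition~\ref{prop:zeros}(b) applies to every sequence taken from these sets. Hence $\liminf\P(|R_0-q|<\eps)>0$, and the support contains the interval. The limit of $\E T_{\lfloor pt\rfloor}/p$ is minimized only on that interval, so part (a) gives the reverse inclusion.
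\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:clusters}}
By Theorem~\ref{thm:contig} we may replace $\hat\beta$ by $b=\Prox_{\tau_p}(z)$. The tightness step in its proof shows that $\sum_jN_j/p=k/p\to\delta(1-1/\tau_*)=\E\eta'(Y)$ in probability. Since $\sum_j\pi_j=1$, it is enough to prove the lower bound for each $N_j/p$.

\subsubsection{Localization}
Fix $y_0>0$ such that $\eta'(y_0)=1-\mu>0$ and $F_\Lambda^{-1}$ is continuously differentiable near $F(y_0)$. Let $N$ be the number of $|z_i|$ in $[y_0,y_0+d]$. Below, $o_d$ denotes quantities bounded by a deterministic function of $d$ that tends to zero as $d\to0$. All statements hold with probability tending to one as $p\to\infty$.

The density of $|Y|$ is positive and continuous. So $N/p\asymp d$, and by (F.2), $|b_i|=\eta(|z_i|)+o_P(1)$ uniformly on the interval. Since $\eta'(y_0)>0$, these $b_i$ are nonzero, and each cluster contains at most $o_dN$ of the $N$ points. The clusters lying entirely in the interval therefore occupy $N'=(1-o_d)N$ consecutive ranks. Their magnitudes lie in a deterministic interval of length $\ell d$, where $\ell=1-\mu+o_d$.

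By the optimality condition, the vector $|z|$ on a cluster is the common magnitude plus a point of the permutohedron of the corresponding weights $\tau_p\lambda_i$. (The permutohedron of a vector is the convex hull of its permutations.) Averaging over the first and the last cluster shows that their mean weights differ by $(\mu+o_d)d$. On our ranks, all spacings of $\tau_p\lambda$ equal $(\mathrm{const}+o_d)/p$. Hence they are at most $\kappa=\mu'd/N$, where $\mu'=\mu+o_d\in(0,1)$ is deterministic.

\subsubsection{Probability of a pattern}
Condition on which indices fall below the interval and which fall in it. The $N$ points are then independent, with densities at most $d^{-1}e^{Cd(1+|\beta_i|)}$. The sum of $|\beta_i|$ over these indices is at most $CN$, because $\E[|B|\,;\,|Y|\in[y_0,y_0+d]]\le Cd$. So any $N'$ of the points have joint density at most $e^{o_dN}d^{-N'}$.

The permutohedron of $j$ weights with spacings at most $\kappa$ lies in a translate of that of $\kappa(1,\dots,j)$, by majorization. The latter has $(j-1)$-dimensional volume $\kappa^{j-1}j^{j-3/2}$ \cite{postnikov}. Thus the sorted vectors forming a cluster of size $j$, with magnitude in an interval of length $dt$, have volume at most $(\kappa j)^{j-1}dt/j!$.

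Sum over the first rank and over the $(N)_{N'}$ choices of labels. The probability of the events above, with successive cluster sizes $j_1,\dots,j_r$, is at most
\[
Ne^{o_dN}\frac{(N)_{N'}}{d^{N'}}\,\frac{(\ell d)^r}{r!}\prod_{l=1}^r\frac{(\kappa j_l)^{j_l-1}}{j_l!}
=Ne^{o_dN}\frac{(N)_{N'}}{N^{N'}}\,e^{\ell N+\mu'N'}\Poi(\ell N;r)\prod_{l=1}^r\pi_{j_l}(\mu').
\]
We have $(N)_{N'}N^{-N'}=e^{-(1+o_d)N}$ and $\ell+\mu'=1+o_d$. So the bound is $e^{o_dN}$ times the probability of the same pattern for a Poisson number of independent Borel sizes. In that model, the number of clusters of size $j$ is Poisson with mean $\ell N\pi_j(\mu')$. By the Chernoff bound, our interval contains $((1-\mu)\pi_j(\mu)+o_d)N$ clusters of size $j$.

\subsubsection{Covering}
Almost every $y_0>0$ with $\eta'(y_0)>0$ is as above and is a Lebesgue point of $\eta'\pi_j(1-\eta')$. By the Vitali covering theorem, finitely many disjoint and arbitrarily short intervals of this kind cover all such points, up to a set of arbitrarily small probability for $|Y|$. Adding their contributions gives the lower bound. \hfill$\blacksquare$

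\section{Concluding Remarks}
The Gaussian sequence model predicts every high-probability property of SLOPE, and the remaining discrepancy is the weight \eqref{eq:L}. Three questions are left open.
\begin{enumerate}
\item Our design is Gaussian. For Rademacher entries and deterministic noise, $\hat z$ takes finitely many values, so Theorem~\ref{thm:contig} fails as stated. We do not know whether Propositions~\ref{prop:zeros} and~\ref{prop:clusters} remain true for such designs.
\item Our constants depend on a bound for $\hat\sigma/\omega$. As in \cite{HL}, the noiseless case is not covered.
\item Corollary~\ref{cor:example} identifies the support of the limit laws of $R_0$. We have not identified the laws themselves.
\end{enumerate}

\appendix
\subsection{Proof of Lemma~\ref{lem:exact}}
\subsubsection{Uniqueness}
For each integer $R$, the function $A\mapsto\min_{\|v\|\le R}C_A(v)$ is locally Lipschitz, hence differentiable almost everywhere. Each minimizer $v$ gives a smooth majorant that touches it, so its gradient is $-(w-Av)v^\top$ for every such $v$. All global minimizers share one residual $w-Av$, by strict convexity of the loss. If that residual is nonzero, $v$ is therefore unique. Also, $0$ is a minimizer exactly when $A^\top w\in\partial f(0)$, and $A^\top w\sim\N(0,I_p)$.

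\subsubsection{Density at a fixed point}
Fix $v\ne0$ and let $r=w-Av\sim\N(w,aI_n)$. Put $\theta=\|r\|/\sqrt n$ and $s=A^\top r$. Since $\ip vs=\ip{w-r}r$, the number $m$ is the cosine of the angle between $r$ and $w$. In polar coordinates, $(\theta,m)$ has density
\[
|\mathbb S^{n-2}|\,n^{n/2}\theta^{n-1}(1-m^2)^{(n-3)/2}(2\pi a)^{-n/2}e^{-n(1-2\theta m+\theta^2)/(2a)}.
\]
The component of $s$ along $v$ is $\sqrt{n/a}\,\theta(m-\theta)$. Given $r$, the orthogonal component is $\N(0,\theta^2I_{p-1})$. Hence $(s,\theta)$ has density
\begin{equation}\label{eq:gv}
\phi_\theta(s)\,\theta^{n-1}\,\frac2a\,\chi(x),
\end{equation}
where $\chi$ is the density of $\chi^2_{n-1}/n$. For $n\geq4$, $\chi$ is continuous on $\R$.

\subsubsection{Conditional determinant}
Condition on $r$ and $s$. Choose an orthonormal basis of $\R^n$ that starts with the directions of $r$ and of the component of $w$ orthogonal to $r$. The first row of $A$ is then $\xi^\top/\sqrt n$. The other rows are independent Gaussians with covariance $(I_p-vv^\top/\|v\|^2)/n$. The second row has mean $\sqrt x\,v^\top/\|v\|$, and the rest have mean zero.

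Let $A_I$ be the restriction of $A$ to the span of $\{e_i:i\in I\}$, written in an orthonormal basis whose first vector is parallel to $t$. Write $q=(q_1,q_\perp)$ in this basis. The entries of $A_I$ are independent. Its first row is $q$, and the only other nonzero mean is $\sqrt x\|t\|$, in position $(2,1)$. Below the first row, the variances are $(1-\|t\|^2)/n$ in the first column and $1/n$ elsewhere.

Apply the Cauchy--Binet formula and expand each minor in the centered entries. Distinct monomials are orthogonal, and their coefficients are, up to sign, minors of the mean matrix of order at most two. Grouping by these minors gives
\begin{align*}
n^k\,\E[\det A_I^\top A_I\mid r,s]={}&(n-1)_k(1-\|t\|^2)+n(n-1)_{k-1}\big[q_1^2+(1-\|t\|^2)\|q_\perp\|^2\big]\\
&+n(n-2)_{k-1}\,x\|t\|^2+n^2(n-2)_{k-2}\,x\|t\|^2\|q_\perp\|^2\\
={}&(n)_k\,\Gamma.
\end{align*}
Terms with a negative index are absent, and both sides vanish for $k>n$.

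\subsubsection{The Kac--Rice argument}
Regard $v$ and $s$ as functions of $z_1$. Put $F_A(z_1)=A^\top(w-Av)-s$ and $\theta_A(z_1)=\|w-Av\|/\sqrt n$. By multilinearity in the columns,
\[
|\det\nabla F_A|=\det(A^\top AD_1+I_p-D_1)=\sum_I\prod_{i\in I}d_i\prod_{i\notin I}(1-d_i)\det A_I^\top A_I.
\]
Let $\psi(z_1,\theta)$ be continuous, with compact support in $\{v\ne0,\theta>0\}$. Let $\varrho_\eps$ be a probability density supported in the ball of radius $\eps$. By the area formula,
\begin{equation}\label{eq:area}
\int\varrho_\eps(F_A)\,\psi(z_1,\theta_A)\,|\det\nabla F_A|\,dz_1=\int\varrho_\eps(\kappa)\sum_{z_1:F_A(z_1)=\kappa}\psi(z_1,\theta_A)\,d\kappa.
\end{equation}
Solutions of $F_A=\kappa$ correspond to minimizers of $C_A(v)+\ip\kappa v$. For almost every $\kappa$ there is at most one, because the subdifferential of the convex conjugate of $C_A$ has at most one element almost everywhere. So the right side of \eqref{eq:area} is bounded by $\sup|\psi|$.

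Suppose that $C_A$ has a minimizer with $\hat\theta>0$. It is almost surely unique, so by convexity the perturbed minimizers exist and converge to it as $\kappa\to0$. The right side then tends to $\psi(\hat v+\hat s,\hat\theta)$. If there is no such minimizer, then by compactness no solution lies in the support of $\psi$ for small $\kappa$, and the right side tends to zero.

Take expectations in \eqref{eq:area} and let $\eps\to0$. On the left, the density \eqref{eq:gv} and the conditional determinant are continuous in $s$, and bounded over the support of $\psi$. Dominated convergence on both sides identifies the law as the marginal of
\[
dP=(n)_k\,n^{-k}\,\Gamma\,\phi_\theta(s)\,\theta^{n-1}\frac2a\chi(x)\,d\nu\,d\theta.
\]
Finally, with $\tau=\sigma_0/\theta$,
\begin{gather*}
\frac{\phi_\theta(s)}{\phi_\theta(s+v/\tau)}=e^{n(m-\theta)/\sigma_0+na/(2\sigma_0^2)},\qquad
\frac{\tau^k(n)_k}{n^k}=n!\Big(\frac\tau n\Big)^ne^{n/\tau}\Poi(n/\tau;n-k),\\
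\chi(x)=\chi(1)\,x^{-3/2}e^{-n\zeta(x)}.
\end{gather*}
Dividing by \eqref{eq:Q} and using $ax=1-m^2$ gives \eqref{eq:exact}, with $c_n=2\,n!\,e^nn^{-n-1}\chi(1)=\sqrt2+O(1/n)$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:stab}}
Monotonicity of $\partial f$ gives $\ip{v-v'}{\theta v/\sigma-\theta'v'/\sigma'}\le\ip{v-v'}{\theta h-\theta'h'}$. Divided by $n$, the two sides equal
\begin{gather*}
(\sigma-\sigma')(\theta-\theta')+(\gamma+\gamma')\big(\sigma\sigma'-1-\ip v{v'}/n\big)\quad\text{and}\\
(\theta-\theta')\big(\sigma-\sigma'+\Delta-\Delta'-\theta+\theta'\big)+\ip{h-h'}{\theta'v-\theta v'}/n.
\end{gather*}
Lagrange's identity for the vectors $(v/\sqrt n,1)$ and $(v'/\sqrt n,1)$ shows that $\sigma^2\sigma'^2-(1+\ip v{v'}/n)^2\ge\|v-v'\|^2/n$. Therefore
\[
(\theta-\theta')^2+\frac{\gamma+\gamma'}{2\sigma\sigma'}\,\frac{\|v-v'\|^2}n\le(\theta-\theta')(\Delta-\Delta')+\frac{\ip{h-h'}{\theta'v-\theta v'}}n.
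\]
This proves uniqueness. On $\cR_K$ we have $\|\theta'v-\theta v'\|\le K\|v-v'\|+K\sqrt n|\theta-\theta'|$, and \eqref{eq:stab} follows.

A solution is the only minimizer of \eqref{eq:AO}, since the minimizers form a convex set and those near it are solutions too. By convexity, it persists and moves continuously under small changes of $(h,\Delta)$. A limit of solutions in $\cR_{K+1}$ is a solution. Along the segment from $(h,\Delta)$ to $(h',\Delta')$, the bound \eqref{eq:stab} for $K+1$ keeps the solution in $\cR_{K+1/2}$ if $c$ is small. So the solution continues to the end of the segment. \hfill$\blacksquare$

\end{document}
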